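# A Universal Chaos Function for Symmetric Phase Oscillator Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical phase oscillators with all-to-all coupling are among the simplest models of collective dynamics. To our knowledge, chaotic attractors of this model have been established rigorously only for four oscillators. Here we prove that a single trigonometric polynomial coupling produces a uniformly hyperbolic attractor with a chaotic order parameter for every size $N\ge4$ and in the continuum limit. For this coupling, uniformly random initial phases lead to chaos with probability tending to one as $N\to\infty$. We also show that $N$ oscillators can approximate any orientation-preserving return map of dimension $N-2$.

***Introduction —*** Weakly interacting limit cycles, from chemical oscillators to neurons, are commonly described by their phases alone [1]. For identical units with identical pairwise interactions, the phases $\varphi_k\in T=\mathbb R/2\pi\mathbb Z$ obey

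$$\dot\varphi_k=\omega+\frac1N\sum_{j=1}^N g(\varphi_k-\varphi_j),\qquad k=1,\dots,N. \tag{1}$$

Synchrony is measured by the modulus of the order parameter $R=N^{-1}\sum_je^{i\varphi_j}$. We set $\omega=0$ and identify states that differ by a common phase shift. In the continuum limit the state is a probability measure $\mu_t$ on $T$ with

$$\partial_t\mu_t+\partial_\varphi(v_t\mu_t)=0,\qquad v_t(\varphi)=\int g(\varphi-\varphi')\,d\mu_t(\varphi'). \tag{2}$$

The empirical measures of (1) solve (2) exactly.

Bick, Timme, Paulikat, Rathlev and Ashwin [2] excluded chaos in (1) for $N\le3$ and found chaotic attractors numerically for $N=4,5,7$. They left three questions open. Do such attractors exist for $N=6$ and $N\ge8$? Can one "universal chaos function" serve for all large $N$, or at least for infinitely many? Can the continuum limit be chaotic?

Later work found chaos for $N=4$ with two harmonics [3], for nonpairwise coupling [4], and for two populations [5]. The strongest rigorous result we know for (1) is due to Karatetskaia, Kazakov, Safonov and Turaev [6], who obtained robust Lorenz-like attractors for $N=4$. They also form larger networks from weakly coupled blocks of four, but these lack full permutation symmetry. For large $N$, Clusella and Politi [7] gave numerical evidence of collective chaos as a long transient.

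In this Letter we answer all three questions affirmatively. A *hyperbolic chaotic attractor* is a compact, transitive, uniformly hyperbolic, asymptotically stable invariant set that is not a single orbit. We call $|R|$ *chaotic* on it if there are $\tau>0$ and $a<b$ such that, for every binary sequence $(s_n)_{n\ge0}$, some trajectory on the attractor satisfies

$$\max_{(2n+1)\tau\le t\le(2n+2)\tau}|R(t)|\ \begin{cases}<a&\text{if }s_n=0,\\ >b&\text{if }s_n=1.\end{cases} \tag{3}$$

**Theorem 1.** *There is a nonempty open set of coupling functions in $C^2(T)$, which therefore contains trigonometric polynomials, each member of which has the following properties.*

*(a) For every $N\ge4$, system (1) has a hyperbolic chaotic attractor on which $|R|$ is chaotic. The numbers $\tau$ and $b-a$, and a positive lower bound for the maximal Lyapunov exponent, do not depend on $N$.*

*(b) If the initial phases are independent and uniformly distributed, the solution converges to such an attractor with probability tending to one as $N\to\infty$.*

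*(c) Under (2), every nonatomic measure in a nonempty weakly open set converges to a four-cluster hyperbolic chaotic attractor with chaotic $|R|$. Every trajectory on these attractors is approached exponentially by a solution with a smooth density.*

The range $N\ge4$ is optimal. The attractors come from a general realization result.

**Theorem 2.** *Let $N\ge4$, let $f$ be an orientation-preserving smooth diffeomorphism of $\mathbb R^{N-2}$, and let $B$ be a closed ball. For suitable trigonometric polynomials $g$, a Poincaré return map of (1) is arbitrarily $C^1$-close to $f$ on $B$. Moreover, there is a single $g\in C^\infty(T)$ that gives, for every $N\ge5$, a hyperbolic chaotic attractor with $N-4$ positive Lyapunov exponents, chaotic $|R|$, and pairwise distinct phases.*

One neutral and one contracting direction are unavoidable, so no such attractor has more than $N-3$ positive exponents.

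***Clusters and local coupling —*** We use the following standard facts about hyperbolic chaotic attractors [8]. They persist under $C^1$-small perturbations, with uniform expansion rates. Their periodic orbits are dense, and the stable manifold of each meets every strong unstable disc in the attractor transversally.

If the oscillators form $K$ clusters with mass fractions $m_k$, the cluster phases obey

$$\dot\theta_k=\sum_{j=1}^Km_j\,g(\theta_k-\theta_j),\qquad R=\sum_km_ke^{i\theta_k}. \tag{4}$$

Perturbations within cluster $k$ that sum to zero decouple in the linearization of (1). They grow at the rate

$$\lambda_k=\sum_jm_j\,g'(\theta_k-\theta_j). \tag{5}$$

Hence a hyperbolic chaotic attractor of (4) on which all $\lambda_k<0$ is also one of (1).

A *free system* has the form

$$\dot x_k=\sum_{j\ne k}G_{kj}(x_k-x_j),\qquad x\in\mathbb R^K/\mathbb R\mathbf 1, \tag{6}$$

where $\mathbf 1=(1,\dots,1)$ and the smooth functions $G_{kj}$ are independent of each other. Every affine vector field on this space is free.

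Call $\theta^*$ *generic* if its differences $d_{kj}=\theta_k^*-\theta_j^*$, $k\ne j$, are nonzero and pairwise distinct in $T$. Given a compact region of (6) and a small $\delta>0$, we may prescribe

$$g(d_{kj}+\delta s)=\varepsilon\delta\,G_{kj}(s)/m_j \tag{7}$$

for all relevant $s$, and let $g$ vanish outside small disjoint windows around the $d_{kj}$. With $\theta=\theta^*+\delta x$, system (4) becomes (6) slowed down by the factor $\varepsilon$. We say that (6) is *planted* at $\theta^*$. Decreasing $\varepsilon$ makes $g$ as small as we wish in any $C^r$ norm. Local design of $g$ was used earlier for stable cluster states [9] and weak chimeras [10].

Call $\theta^*$ *regular* if $\operatorname{Re}(\bar Re^{i\theta_k^*})\ne0$ for all $k$. Generic regular configurations form an open dense set. Say that an attractor has *property P* if the maxima of $|R|$ on two of its periodic orbits differ.

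**Lemma 1.** *(i) Property P implies that $|R|$ is chaotic, with constants that are uniform under small changes of $g$ and $m$. (ii) A hyperbolic chaotic attractor of (4) lying close enough to a generic regular configuration acquires property P after an arbitrarily small change of $g$ near the $d_{kj}$.*

*Proof.* (i) Choose periodic orbits with $\max_{\gamma_0}|R|<a<b<\max_{\gamma_1}|R|$, and a small $r>0$. By compactness and transversality there is a $\tau\ge1$, uniform under perturbations, with the following property. For $i=0,1$, each strong unstable disc of radius $r$ contains a point that follows $\gamma_i$ within distance $r$ for all $t\ge\tau$. Take $\tau$ larger than both periods.

Successively, at each time $2n\tau$, move the trajectory within its disc to such a point for $\gamma_{s_n}$. These corrections decay exponentially backward in time. They therefore converge, and all later corrections change the $n$th interval in (3) by $O(r)$ in total. For small $r$ the limit satisfies (3).

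(ii) Let $\Phi=\arg R$. Since $\partial_k|R|^2=-2m_k|R|\sin(\theta_k-\Phi)$, the value and gradient of $|R|^2$ determine the configuration near a regular point. Take distinct periodic orbits $\gamma_0,\gamma_1$ and put $\psi_i(c)=\max_{\theta\in\gamma_i}|R|^2(\theta+c)$. These functions are Lipschitz. Where $\psi_i$ is differentiable, its gradient is that of $|R|^2$ at a maximizer.

If $\psi_0=\psi_1$ near $c=0$, the two maximizers would coincide at a point of differentiability, which is impossible. So $\psi_0(c)\ne\psi_1(c)$ for some arbitrarily small $c$. Shifting $g$ by $c_k-c_j$ near each $d_{kj}$ translates the attractor by $c$. ∎

***Arbitrary return maps for $N\ge4$ —*** We build a return map from many weak interactions along one loop. Approximating diffeomorphisms by compositions of simple maps is familiar from universal dynamics [11] and control theory [12]. The task here is to obtain such maps from pairwise coupling.

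Let $K\ge4$, $\Omega_k=2^k$ and $V=\mathbb R^K/\operatorname{span}(\mathbf 1,\Omega)$, and let $e_k$ be the unit vectors. Consider

$$\dot x=\Omega+\sum_{k\ne j}U_{kj}(x_k-x_j)\,e_k, \tag{8}$$

with smooth compactly supported $U_{kj}$ and $|U_{kj}|\le1/(2K)$. Every difference $x_k-x_j$ is monotone with speed at least one. So each solution equals $x^-+t\Omega$ for $t\ll0$ and $x^++t\Omega$ for $t\gg0$. The map $x^-\mapsto x^+$ induces a diffeomorphism $S_U$ of $V$. Let $\mathcal S$ be the closure of the set of all $S_U$ under $C^1$ convergence on compact sets.

**Lemma 2.** *$\mathcal S$ contains every orientation-preserving diffeomorphism $f$ of $V$.*

*Proof.* Replacing each $U_{kj}(s)$ by $U_{kj}(s-t_0(\Omega_k-\Omega_j))$ delays the interaction by $t_0$ without changing $S_U$. Adding one interaction to a much delayed second one composes their maps on any given compact set. Thus $\mathcal S$ is closed under composition. If only one $U_{kj}$ is nonzero, its argument obeys an autonomous equation, and $S_U$ is a translation along $e_k$. So $\mathcal S$ contains all translations.

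Call a smooth, globally Lipschitz vector field $X$ *admissible* if its flow lies in $\mathcal S$. By the $C^1$ convergence of Euler's method, it suffices that $\mathcal S$ contain maps $\mathrm{id}\pm hX+o(h)$ as $h\downarrow0$. Admissibility is therefore preserved by linear combinations. It is also preserved by $C^1$ limits on compact sets.

Fix distinct $k,j,l$, and put $a_j=1/(\Omega_k-\Omega_j)$ and $s_j=a_j(x_k^--x_j^-)$. Then $\ell=s_j-s_l$ is a linear functional on $V$. Our choice of $\Omega$ gives $a_j+a_l\ne0$ and $\ell(e_k)=a_j-a_l\ne0$. Take $U_{kj}(s)=\alpha P(a_js)$, $U_{kl}(s)=\alpha Q(a_ls)$, and all other functions zero. The displacement $\xi$ of $x_k$ solves

$$\dot\xi=\alpha P(t+s_j+a_j\xi)+\alpha Q(t+s_l+a_l\xi).$$

Expanding in $\alpha$ and integrating the second-order term by parts gives, in $C^1$ on compact sets,

$$\xi(\infty)=\alpha\!\int(P+Q)-\alpha^2\!\int(a_jP^2+a_lQ^2)-\alpha^2(a_j+a_l)\!\int P(t+\ell)Q(t)\,dt+O(\alpha^3).$$

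A translation cancels the first two terms. Let $Q$ approximate a delta function, with $P$ arbitrary. It follows that $F(\ell)e_k$ is admissible for every smooth Lipschitz $F$.

For fixed $k$ the functionals $\ell$ span $V^*$, and the $e_k$ span $V$. Hence all linear fields are admissible, and $GL^+(V)\subset\mathcal S$. Since $\dim V\ge2$, conjugation by $GL^+(V)$ shows that $F(\ell')w$ is admissible whenever $\ell'(w)\ne0$. Taking sums removes this restriction. All finite Fourier sums are thus admissible, and so are all compactly supported fields.

Finally, $f_t(y)=tf(0)+[f(ty)-f(0)]/t$ joins $f$ to $Df(0)\in GL^+(V)$, and hence to the identity. On any ball, $f$ is therefore the time-one map of a compactly supported time-dependent field. Freezing this field on short time intervals approximates $f$ by compositions of admissible flows. ∎

**Lemma 3.** *On any ball, $S_U$ is a $C^1$ limit of return maps of free systems.*

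*Proof.* Choose $\Theta$ so that the ratios $(\Theta_k-\Theta_j)/(\Omega_k-\Omega_j)$ differ for different unordered pairs. Let $W$ be a complement of $\operatorname{span}(\Theta,\Omega)$ in $\mathbb R^K/\mathbb R\mathbf 1$, and identify $V$ with $\mathbb R\Theta\oplus W$. Define $M\Theta=\Omega$, $M\Omega=-\Theta$ and $M|_W=0$.

Along the ellipse $e^{tM}\Theta$, the difference $x_k-x_j$ takes its initial value at exactly one time $t_{kj}\in(0,2\pi)$, with velocity $-(\Omega_k-\Omega_j)$. These times differ for different pairs, because $\cot(t_{kj}/2)$ is the ratio above.

For $z=c\Theta+w\in V$, let $Z(x)=c\,\mathrm{pr}(x)+w$, where $\mathrm{pr}$ projects onto the plane of the ellipse along $W$. Consider the free system

$$\dot x=Mx+\delta Z(x)+\sum_{k\ne j}U_{kj}\!\left(\frac{x_k-x_j-\Theta_k+\Theta_j}{\delta}\right)e_k.$$

Substituting $x=e^{tM}(\Theta+\delta y)$ gives

$$\dot y=z+O(\delta)+\delta^{-1}e^{-tM}\sum U_{kj}(\cdots)e_k.$$

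For bounded $y$, the sum vanishes outside time windows of length $O(\delta)$ around $0$ and the $t_{kj}$. Rescale time by $\delta$ in each window. The equations then converge in $C^1$ as $\delta\to0$, and so do their transition maps.

At $t=0$ the limit is (8), which applies $S_U$. At $t_{kj}$ only $U_{kj}$ and $U_{jk}$ act. In the limit they depend on one monotone variable that obeys an autonomous equation, so they add a constant vector to $y$. The sum $b$ of these vectors does not depend on $z$.

Place the section at $e^{t_0M}(\Theta+\delta y)$, with $y$ in a large ball of $V$ and $t_0<0$ small and fixed. Returning to it removes the $\Omega$ component of $y$. In the coordinate $y-t_0z$, the first return map converges to $S_U+b+2\pi z$. Choose $z=-b/2\pi$ in $V$. ∎

*Proof of Theorem 2.* Apply Lemmas 2 and 3 with $K=N$ and plant the result with $m_k=1/N$. Approximating $g$ by a trigonometric polynomial proves the first claim.

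Ding, Liu, Wang and Yao [13, Theorem 1.4 and its proof] construct, for every $p\ge1$, a compactly supported diffeomorphism of $\mathbb R^{p+2}$ with the following property. On an embedded $T^p\times D^2$ it is a fibre-contracting self-embedding over an expanding map of $T^p$. It thus has a transitive hyperbolic attractor with $p$ unstable directions.

Take $p=N-4$, and plant a free system realizing this attractor at the generic regular configuration $\theta_k^*=2^k\delta_N$. Apply Lemma 1. Let $\delta_N$ decrease so fast that the windows for different $N$ are disjoint, and scale the $N$th coupling function to have $C^N$ norm below $2^{-N}$. The sum over $N$ is the required $g$. ∎

For $K=4$ we use Plykin's orientation-preserving planar diffeomorphism with a nontrivial hyperbolic attractor [14]. Lemmas 2 and 3 turn it into a free system with a hyperbolic chaotic attractor, which we call the *Plykin system*.

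***From the splay state to chaos for $N=4$ —*** Random initial phases will gather into four nearly equal, equally spaced clusters. We therefore need a route from the splay state $\theta_k=k\pi/2$ to a chaotic attractor.

**Lemma 4.** *Let a free system have an asymptotically stable compact invariant set $\Lambda$. Let $\dot x=Mx$ be a linear free system with functions $G^0_{kj}$. Suppose $Mw=-\gamma w$ modulo $\mathbf 1$, where $\gamma>0$ and $w$ has distinct entries. Then the $G_{kj}$ can be changed, without affecting a neighborhood of $\Lambda$, so that all $G_{kj}-G_{kj}^0$ have compact support and the solution equal to $e^{-\gamma t}w$ for $t\ll0$ converges to $\Lambda$.*

*Proof.* Renumber so that $w_1$ is the largest entry. Let $D$ be a compact sublevel set of a smooth Lyapunov function for $\Lambda$. First arrange $G_{kj}=G^0_{kj}$ for large arguments, leaving the field near $D$ unchanged.

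Let $x(0)$ maximize $x_1-x_2$ on $D$, with value $s_0$. The field points strictly into $D$, so $x_1-x_2$ increases beyond $s_0$ in backward time. Subtract from $G_{12}$ a smooth step that rises from zero to a large constant just beyond $s_0$. In backward time $x_1$ then increases as fast as we like, while the other velocities stay bounded. We reach a time $t_1<0$ at which every $x_1-x_j$, $j\ne1$, has negative derivative and exceeds all its values on $D$ and on $(t_1,0]$.

Continue $x(t)$ smoothly to $t<t_1$, keeping these derivatives negative, so that for $t\ll0$ it solves the linear system along the ray through $w$. This is possible because $w_1>w_j$. On the new piece, the functions $G_{12}$ and $G_{j1}$, $j\ne1$, have strictly monotone arguments in ranges not used so far. Exactly one of them occurs in each equation. Redefine them on these ranges so that $x(t)$ is a solution. Far along the ray all other terms equal the $G^0_{kj}$, so the redefined ones do too. ∎

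**Lemma 5.** *For each small $\sigma>0$ there is a smooth $h$, supported within $O(\sigma)$ of $\pi/2,\pi,3\pi/2$ and vanishing at these points, for which four oscillators with coupling $h$ behave as follows. The splay state is a hyperbolic saddle with one unstable direction. Its two unstable branches end at two further such saddles. Their unstable branches converge to hyperbolic chaotic attractors with property P. All these sets lie within $O(\sigma)$ of the splay state.*

*Proof.* Put $\theta_k=k\pi/2+\sigma x_k$, with

$$x=(r/2+p,\ -r/2+q,\ r/2-p,\ -r/2-q).$$

Let $h(\pi/2+\sigma s)=4\sigma A(s)$ and $h(\pi+\sigma s)=4\sigma F(s/2)$, and let $h=0$ elsewhere. Here $A$ and $F$ have compact support and $F$ is odd. Then

$$\begin{aligned}
\dot p&=\tfrac12[A(r+p+q)-A(r-p-q)]+F(p),\\
\dot q&=\tfrac12[A(-r+q-p)-A(-r-q+p)]+F(q),\\
\dot r&=\tfrac12[A(r+p+q)+A(r-p-q)-A(-r+q-p)-A(-r-q+p)].
\end{aligned}$$

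Choose the two functions as follows.

- $A(s)=s/2$ near $0$, $A(s)=2(s-20)$ on $[10,30]$, and $A(s)=-3(s+20)$ on $[-30,-10]$. In addition, $A(s)>A(-s)$ on $(0,20)$.
- $F(s)=-s$ on $[0,7/2]$ and $F(s)=2-4s$ near $4$. In addition, $F(s)>-7s/2$ on $(0,4)$.

The origin has eigenvalues $1$ and $(-1\pm i)/2$. Its unstable branches run along the $r$ axis to $r=\pm20$. For $r$ near $20$ and $(p,q)$ near the rectangle $[0,4]\times[0,3]$, the equations are

$$\dot p=2(p+q)+F(p),\qquad\dot q=3p-4q,\qquad\dot r=20-r.$$

The point $(0,0,20)$ has eigenvalues $2,-5,-1$ and unstable direction $(2,1,0)$. The planar system is cooperative and the rectangle is forward invariant. So one unstable branch increases monotonically to the only other equilibrium in the rectangle, $x^*:(p,q,r)=(4,3,20)$.

The system is affine near $x^*$, with eigenvalues $-3\pm\sqrt7$ and $-1$. The weakest eigenvalue has positive left and right eigenvectors in the $(p,q)$ plane. The branch therefore arrives tangent to $w=-(1,(\sqrt7-1)/2,0)$, which has distinct entries in the $x$ coordinates.

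At $x^*$ the twelve phase differences are

$$\tfrac\pi2+\sigma\{27,13,-19,-21\},\qquad\pi+\sigma\{\pm6,\pm8\},\qquad\tfrac{3\pi}2+\sigma\{21,19,-13,-27\},$$

and $R=-\sigma(4+3i)/2+O(\sigma^2)$. The sink is thus generic and regular.

Apply Lemma 4 to the Plykin system and the linearization at $x^*$. Add to $h$ the terms

$$4\sigma\delta\,(G_{kj}-G^0_{kj})\big((\varphi-d_{kj})/\sigma\delta\big).$$

Near $x^*$, the variable $(x-x^*)/\delta$ now obeys the free system of Lemma 4. The field has changed by $O(\delta)$ uniformly, and not at all near the three saddles. The $r$ axis stays invariant by symmetry, so the first connections persist.

For small $\delta$, the branch from $(0,0,20)$ still enters a thin cone about $w$ at $x^*$, invariant under the linear flow. In this cone all differences of the entries of $x-x^*$ are comparable to $|x-x^*|$. The added terms therefore vanish until $|x-x^*|$ falls to a fixed multiple of $\delta$. At that moment the direction of $x-x^*$ tends to that of $w$ as $\delta\to0$. Since the basin is open, the branch converges to the attractor for small $\delta$.

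Cyclic permutations of the oscillators give the other three branches. Finally apply Lemma 1(ii), with a change small enough to preserve the connections. ∎

***Chaos for all $N\ge4$ —*** Let $0\le\beta\le1$ be a smooth bump that equals one on $[-\rho_0,\rho_0]$, vanishes outside $[-2\rho_0,2\rho_0]$, and satisfies $|\beta'|\le2/\rho_0$. Define

$$g_0(\varphi)=-\Big[1+3\beta(\varphi)-\sum_{j=1}^3\beta(\varphi-j\pi/2)\Big]\sin4\varphi .$$

This function equals $-4\sin4\varphi$ near $0$ and vanishes near $\pi/2,\pi,3\pi/2$. The derivative of $g_0+\sin4\varphi$ is bounded independently of $\rho_0$ and is supported on a set of length $O(\rho_0)$. Fix a small $\rho_0$ for which its mean modulus is below $1/2$. Put $C_1=2+\|g_0\|_{C^2}$.

We now choose $\rho,\sigma,\varepsilon,\eta>0$ in this order, each sufficiently small given the earlier choices. Take $h$ from Lemma 5. Let $h_0(\varphi)=\sum_{j=1}^3h(\varphi+j\pi/2)$ for $|\varphi|<\rho_0$ and $h_0=0$ elsewhere. The function $g_*=g_0+\varepsilon(h-h_0)$ satisfies $g_*(0)=0$ and

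$$\frac14\sum_{j=0}^3g_*(\varphi+j\pi/2)=-\sin4\varphi. \tag{9}$$

Near the splay state, its equal-weight four-cluster field $Y$ is $\varepsilon$ times that of Lemma 5.

From now on assume $\|g-g_*\|_{C^2}<\eta$. Then $\|g\|_{C^2}\le C_1$, and

$$g'\le0\ \text{ within }\rho_0\text{ of }0,\qquad|g'|\le\tfrac18\ \text{ within }\rho_0\text{ of }\tfrac\pi2,\pi,\tfrac{3\pi}2, \tag{10}$$

$$\frac1{2\pi}\int_T|g'+4\cos4\varphi|\,d\varphi<1. \tag{11}$$

Before choosing $\eta$, fix small isolating neighborhoods of the three saddles of $Y$ and trapping neighborhoods of its attractors. For $|m_k-1/4|<3\eta$, the maximal invariant sets of (4) in these neighborhoods are the continuations of the saddles and attractors. The attractors keep property P. By (5) and (9), they have $\lambda_k=-4+O(\sigma+\eta)<0$.

*Proof of Theorem 1(a).* For $N>1/\eta$, divide the oscillators into four clusters whose sizes differ by at most one. The preceding paragraph and Lemma 1 give the attractor, with uniform constants.

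Finitely many sizes $4\le N\le1/\eta$ remain. For each, take cluster sizes $(1,1,1,N-3)$. Choose a generic regular configuration whose differences lie within $\rho_0$ of $\pi/2,\pi,3\pi/2$ but outside the support of $h$, using different differences for different $N$. The function $g_*$ vanishes near all these points. Plant the Plykin system there and apply Lemma 1. For small planting amplitude, $\lambda_k$ is close to $m_kg_*'(0)<0$.

These additions can be arbitrarily small in $C^2$, and their attractors persist. Thus every neighborhood of $g_*$ contains a nonempty open set on which (a) holds. ∎

It remains to prove (b) and (c) on a full neighborhood of $g_*$. For a four-cluster configuration $\theta^\circ$, let $\mathcal U(\theta^\circ)$ consist of the measures that, after some rotation, give mass greater than $1/4-\eta$ to each arc $(\theta_k^\circ-\eta,\theta_k^\circ+\eta)$. This set is weakly open. Let $\xi_k(t)$ be the characteristics of (2), that is, solutions of $\dot\varphi=v_t(\varphi)$, that start at the centers of the four arcs.

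**Lemma 6.** *Let $\theta^\circ$ be the splay state or a point on one of the attractors of $Y$, and let $\mu_0\in\mathcal U(\theta^\circ)$. Every characteristic approaches some $\xi_k$, apart from at most four "strays". Each stray stays within $\rho$ of $\xi_4$ plus an odd multiple of $\pi/4$. The mass $m_k$ attracted by $\xi_k$ exceeds $1/4-\eta$. If the strays carry no mass, $\mu_t$ converges to one of the saddles or attractors of (4) with these weights. If $\theta^\circ$ lies on an attractor, the saddles are excluded.*

*Proof.* Suppose that $\xi$ is within $O(\sigma)$ of the splay state and that the $\eta$-arcs around the $\xi_k$ each carry mass greater than $1/4-\eta$. By (9),

$$v_t(\xi_4+z)=-\sin4z+O(\sigma+\eta)\ \text{ in }C^1,\qquad\dot\xi=Y(\xi)+O(\eta). \tag{12}$$

Thus $v_t'\le-3$ when $z$ is within $\rho$ of a multiple of $\pi/2$, and $v_t'\ge3$ when $z$ is within $\rho$ of an odd multiple of $\pi/4$. In particular the $\eta$-arcs contract, so the mass condition persists.

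Consider a solution of $\dot\xi=Y(\xi)+O(\eta)$ that comes close enough to one of the saddles. It either stays in the isolating neighborhood or leaves close to an unstable branch. In the second case it reaches, in bounded time, the vicinity of the next saddle or a trapping neighborhood. It cannot leave a trapping neighborhood. For small $\eta$, therefore, $\xi$ remains within $O(\sigma)$ of the splay state and eventually stays in one of the chosen neighborhoods. So (12) holds for all $t\ge0$.

Outside the eight $\rho$-arcs just described, the relative phase $z=\varphi-\xi_4$ moves with the sign of $-\sin4z$ at a speed bounded below. A characteristic therefore either remains forever in an expanding arc, or enters a contracting arc and approaches some $\xi_k$. Each expanding arc retains at most one characteristic.

If the strays carry no mass, then $\mu_t-\sum_km_k\delta_{\xi_k(t)}\to0$ weakly. Hence $\xi$ solves (4) up to an error that tends to zero. Its limit set is invariant under (4) and lies in one of the chosen neighborhoods. ∎

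***Chaos from random initial phases —*** Write $\mathcal U$ for the set $\mathcal U(\theta^\circ)$ of the splay state. We first show that strays and saddles are exceptional at finite $N$.

**Lemma 7.** *Almost every configuration of (1) whose empirical measure lies in $\mathcal U$ converges to one of the chaotic attractors.*

*Proof.* The saddles are hyperbolic equilibria of the reduced system (1) and have an unstable direction. Their stable manifolds are null sets. It remains to exclude stray oscillators.

A solution with strays lies, from some integer time on, in one of countably many closed convex sets

$$\mathcal Q=\{\varphi\in\mathbb R^N:\ |\varphi_i-c-c_i|\le\rho\ \text{ for some }c\text{ and all }i\}.$$

Here $c_i$ is an odd multiple of $\pi/4$ for the strays and a multiple of $\pi/2$ for the rest. Each of the four clusters holds a fraction greater than $1/4-\eta$, so the strays form a fraction less than $4\eta$.

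Let $\Delta$ be the difference of two solutions that remain in $\mathcal Q$. Then

$$\dot\Delta_i=N^{-1}\sum_j\gamma_{ij}(\Delta_i-\Delta_j),$$

where $\gamma_{ij}$ is the average of $g'(\varphi_i-\varphi_j)$ over a segment in $\mathcal Q$. For a stray $i$, (9) gives $N^{-1}\sum_j\gamma_{ij}=4+O(\rho+\eta)\ge3$.

Let $D_s$ and $D_c$ be the maxima of $|\Delta_i|$ over the strays and over the rest. By (10), interactions within a cluster cannot increase $D_c$. Hence, almost everywhere in time,

$$\dot D_c\le\tfrac14D_c+4\eta C_1(D_c+D_s),\qquad\dot D_s\ge(3-4\eta C_1)D_s-C_1D_c.$$

For small $\eta$ the cone $C_1D_c\le D_s$ is forward invariant, and $\dot D_s\ge D_s$ in it.

If the two solutions initially differ in just one stray coordinate, it follows that $D_s-D_c\to\infty$. This contradicts $|\Delta_i-\Delta_j|\le4\rho$. The closed set of points that remain in $\mathcal Q$ therefore meets each line in that coordinate direction at most once. By Fubini's theorem it is null, and so are its preimages under the flow. ∎

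Next we show that a nearly uniform population enters $\mathcal U$. The fastest-growing Fourier mode selects the number of clusters, as in the analysis of consensus models in [15]. Write $\mu_t$ as the distribution of $x+u(x,t)$ for uniform $x\in T$. In a rotating frame,

$$\partial_tu(x)=\frac1{2\pi}\int_T\big[g(x-y+u(x)-u(y))-g(x-y)\big]\,dy. \tag{13}$$

This is an ordinary differential equation in $L^\infty(T)$ whose right-hand side has a bounded, Lipschitz derivative. Let $\Pi$ be the Fourier projection onto $\operatorname{span}(\cos4x,\sin4x)$.

**Lemma 8.** *The following holds for all $g$ in a neighborhood of $g_*$. For each $A>0$, every sufficiently small $u_0\ne0$ with $\|u_0\|\le A\|\Pi u_0\|$ generates a solution that enters $\mathcal U$.*

*Proof.* The linearization of (13) at zero is $Lu=-(2\pi)^{-1}g'*u$. By (11), $L=2\Pi+L_1$, where $L_1$ commutes with $\Pi$ and $\|L_1\|<1$. Hence $e^{tL}$ expands the range of $\Pi$ at some rate $\lambda>1$, and has norm at most $e^t$ on $\ker\Pi$. By the strong unstable manifold theorem [16], there is a locally invariant graph over a disc in the range of $\Pi$. It is tangent to that range at zero and depends continuously on $g$.

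For $g=g_*$ this manifold is explicit. By (9), the coupling acts on $\pi/2$-periodic $u$ exactly as $-\sin4\varphi$ does. This gives the Möbius solutions of the Kuramoto model [17],

$$e^{4i(x+u)}=\frac{e^{4ix}+\zeta}{1+\bar\zeta e^{4ix}},\qquad\dot\zeta=2\zeta(1-|\zeta|^2).$$

They decay like $e^{2t}$ as $t\to-\infty$ and fill the manifold. For $\zeta\ne0$ they converge to four equal, equally spaced atoms, so they enter $\mathcal U$. By continuity, for $g$ near $g_*$, a fixed small circle $\|\Pi u\|=a_0$ on the manifold is carried into a compact subset of $\mathcal U$ in a fixed time.

Put $a=\|\Pi u_0\|$, and let $\tilde u$ be the solution on the manifold with $\Pi\tilde u(0)=\Pi u_0$. While $\|\Pi\tilde u\|\le a_0$, this norm has logarithmic growth rate $\lambda+O(\|\Pi\tilde u\|)$. So $\tilde u$ reaches the compact subset at a time $t_a$ with $ae^{\lambda t_a}\le C$. From here on, constants may depend on $A$ but not on $a$.

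Both $\|u(t)\|$ and $\|\tilde u(t)\|$ are at most $Cae^{\lambda t}$ on $[0,t_a]$. Variation of constants gives this while $ae^{\lambda t}$ is small, and Gronwall's inequality covers the remaining bounded time. The difference $d=u-\tilde u$ starts in $\ker\Pi$, and its nonlinear term is at most $C(\|u\|+\|\tilde u\|)\|d\|$. Therefore

$$\|d(t)\|\le Cae^t+Cae^{\lambda t}\int_0^t\|d(s)\|\,ds.$$

Since $\int_0^{t_a}ae^{\lambda t}dt\le C$, Gronwall's inequality applied to the integral gives $\|d(t)\|\le Cae^t$. Thus $\|d(t_a)\|=O(a^{1-1/\lambda})\to0$, and $u$ enters $\mathcal U$ for small $a$. ∎

*Proof of Theorem 1(b).* Let $x+u_0(x)$ equal the $k$th smallest initial phase on $[2\pi(k-1)/N,2\pi k/N)$. Then (13) reproduces (1) exactly. The uniform quantile process $\sqrt N\,u_0$ converges in law, in the supremum norm, to a scaled Brownian bridge [18]. The fourth Fourier coefficient of the bridge is almost surely nonzero.

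Hence $\|u_0\|\to0$ in probability, and the limiting probability of $\|u_0\|\le A\|\Pi u_0\|$ tends to one as $A\to\infty$. By Lemma 8, the solution lies in $\mathcal U$ at some rational time with probability tending to one. The preimages of the null set in Lemma 7 at these times have probability zero. ∎

***Chaos in the continuum limit —*** Take $\theta^\circ$ on an attractor of $Y$. A nonatomic measure in $\mathcal U(\theta^\circ)$ gives no mass to the strays. By Lemma 6 it converges to an attractor $\Lambda_m$ of (4), and this attractor has property P. This is the first claim of Theorem 1(c).

For the second claim, fix $m$ and a point of $\Lambda_m$. Start from four smooth bumps with masses $m_k$ and small width $\eta'$, whose centers $\xi(0)$ range over a small ball about that point. As in Lemma 6, the bumps contract at rate at least three. So $\xi(t)$ solves (4) with error $O(\eta'e^{-3t})$.

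By (10), the field of (4) in this region extends to $\mathbb R^4$ with Lipschitz constant at most one. Let $\Psi_t$ be the flow of the extension. The derivative of $\Psi_{-t}(\xi(t))$ is $O(\eta'e^{-2t})$, so this expression has a limit $\xi_\infty$. The limit depends continuously on $\xi(0)$, and

$$|\xi_\infty-\xi(0)|=O(\eta'),\qquad|\xi(t)-\Psi_t(\xi_\infty)|=O(e^{-3t}).$$

For small $\eta'$, Brouwer's fixed point theorem provides centers for which $\xi_\infty$ is the prescribed point. The corresponding smooth solution approaches the prescribed cluster trajectory exponentially in Wasserstein distance. This completes the proof of Theorem 1. ∎

***Discussion —*** A single coupling function thus yields attracting chaos at every size where chaos is possible, and the fluctuations of the order parameter survive as $N\to\infty$. For large $N$ no special preparation is needed, since the population passes from a random state through four clusters to a chaotic attractor. All conclusions of Theorem 1 persist under small changes of $g$. At each fixed $N$, hyperbolicity also preserves the attractors under small frequency differences.

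The construction has limits. We have not estimated the degree of the polynomial. The Lyapunov exponents and fluctuation amplitudes in Theorem 1 are bounded below uniformly in $N$ but may be very small. In the second part of Theorem 2 they shrink as $N$ grows. How few harmonics can a universal chaos function have?

The attractors of Theorem 1 consist of four clusters, a scenario mentioned in [2,7]. Those of Theorem 2 have no clusters, but they occupy arcs that shrink with $N$. We have not settled whether (2) admits attracting chaos with densities that stay bounded for all time, as the collective chaos sought in [7] would suggest.
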